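# The strong polarized relation at singular cardinals: removing GCH, and the sharpness of the pcf hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garti and Shelah proved the strong polarized relation for $(\lambda,\mu)$, with $\mu$ a singular strong limit, from three instances of GCH and three pcf inequalities. We prove a stronger conclusion with no instance of GCH. In their setting we turn the theorem into an equivalence. We then show, from a supercompact cardinal, that none of the three inequalities can be omitted. In particular, the relation for $(\aleph_{\omega+1},\aleph_\omega)$ can fail although $\aleph_\omega$ is a strong limit and $2^{\aleph_\omega}>\aleph_{\omega+1}$.

## 1. Introduction

The relation $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$ says that every $c:\lambda\times\mu\to\theta$ is constant on some $A\times B$ with $|A|=\lambda$ and $|B|=\mu$.

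### Known results

Erdős, Hajnal and Rado [EHR] showed that $2^\mu=\mu^+$ implies $\binom{\mu^+}{\mu}\nrightarrow\binom{\mu^+}{\mu}_2$. For positive results, consider the following setting.

> $(*)$ $\mu$ is a singular strong limit of cofinality $\kappa$. The sequence $\langle\mu_i:i<\kappa\rangle$ of regular cardinals increases to $\mu$ and satisfies $2^{<\mu_i}=\mu_i$, $2^{\mu_i}=\mu_i^+$ and $2^{\mu_i^+}=\mu_i^{++}$. The true cofinalities $\Upsilon_\ell=\operatorname{tcf}(\prod_i\mu_i^{+\ell},J^{\rm bd}_\kappa)$ exist for $\ell=0,1,2$.

**Theorem** (Garti–Shelah [GS3, Theorem 5.1]). *Assume $(*)$. If $\lambda\in(\mu,2^\mu]$ is regular and $\lambda\notin\{\Upsilon_0,\Upsilon_1,\Upsilon_2\}$, then $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_2$.*

The related theorems of [GS1, GS2] use a cofinal sequence of measurable, inaccessible or strong limit cardinals at which GCH holds. For inaccessibles, [GS2, Remark 2.8] notes without proof that larger powers can be allowed, provided all the relevant products have true cofinalities.

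When $\mu$ is a singular strong limit with $2^\mu>\mu^+$, Shelah [Sh2] obtained a monochromatic $A\times B\subseteq\mu^+\times\mu$ with $\operatorname{otp}A=\mu+1$ and $|B|=\mu$. Garti and Villaveces [GV] replaced $\mu+1$ by any ordinal below $\mu^+$. To my knowledge, it was not known whether this hypothesis gives the full relation.

### New results

For an infinite cardinal $\nu$ put $\log\nu=\min\{\sigma:2^\sigma\ge\nu\}$ and
$$\mathfrak w(\nu)=\{\operatorname{cf}\rho:\ \rho\text{ a cardinal},\ \log\nu\le\rho\le2^\nu\}.$$

**Theorem A.** *Let $\mu$ be a singular strong limit of cofinality $\kappa$. Let $\langle\nu_i:i<\kappa\rangle$ be infinite cardinals increasing to $\mu$, and put $\mathfrak a=\bigcup_i\mathfrak w(\nu_i)$. Assume*
$$|\mathfrak a|<\mu<\operatorname{cf}\lambda\qquad\text{and}\qquad\operatorname{cf}\lambda\notin\operatorname{pcf}\mathfrak a.$$
*Then for every $\theta<\mu$ and $c:\lambda\times\mu\to\theta$ there are $A\in[\lambda]^\lambda$ and $B_i\subseteq\nu_i$ such that:*

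- *$c$ is constant on each $A\times B_i$;*
- *for all large $i$ we have $|B_{i+1}|>\nu_i$, and $|B_i|=\nu_i$ if $\nu_i$ is regular.*

*In particular $\binom{\lambda}{\mu}\to\binom{\lambda}{\mu}_\theta$ for all $\theta<\kappa$. If $\lambda$ is regular, $A$ can be taken stationary.*

Under $(*)$ we have $\mathfrak w(\mu_i^+)=\{\mu_i,\mu_i^+,\mu_i^{++}\}$, so Theorem A contains the Garti–Shelah theorem. It assumes no instance of GCH and no true cofinalities, and the sets $\mathfrak w(\nu_i)$ may be infinite.

For $\lambda=\mu^+$ the assumption $|\mathfrak a|<\mu$ is redundant. If $|\mathfrak a|=\mu$, the intervals of cardinals have lengths unbounded in $\mu$. Then $\mathfrak a$ contains every regular cardinal below $\mu$, and $\mu^+\in\operatorname{pcf}\mathfrak a$ by [Sh1].

Here is a consequence with no pcf hypothesis.

**Corollary 1.** *If $k<\omega$ and $2^{\aleph_n}\le\aleph_{n+k}$ for all $n$, then $\binom{\lambda}{\aleph_\omega}\to\binom{\lambda}{\aleph_\omega}_2$ holds for all regular $\lambda>\aleph_\omega$, with at most $2k+1$ exceptions.*

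This applies to the Gitik–Merimovich models [GM] in which $2^{\aleph_n}=\aleph_{n+2}$ for all $n$ and $2^{\aleph_\omega}=\aleph_{\omega+m}$ with $m$ large. None of the theorems of [GS1, GS2, GS3] applies there.

**Theorem B.** *Assume $(*)$ and let $\lambda>\mu$ be regular. The following are equivalent.*

1. *$\lambda\notin\{\Upsilon_0,\Upsilon_1,\Upsilon_2\}$.*
2. *Every $c:\lambda\times\mu\to2$ is constant on some $A\times B$ with $|A|=\lambda$ and $|B\cap\mu_i^+|=\mu_i^+$ for unboundedly many $i$.*

Sharpness for the relation itself is much harder, since a set of size $\mu$ may be very thin in every block.

**Theorem C.** *Assume GCH. Let $\mu$ be supercompact, and let $\lambda,\upsilon,\Theta$ be regular cardinals above $\mu$ with $\lambda,\upsilon\le\Theta$. There is a forcing extension, preserving cofinalities above $\mu$, in which:*

1. *$\mu$ is a strong limit of cofinality $\omega$ and $2^\mu=\Theta$. If $\Theta<\mu^{+\omega}$, then $\mu=\aleph_\omega$.*
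2. *There is $c:\lambda\times\mu\to\mu$ such that for every $B\in[\mu]^\mu$ we have $c[\{\alpha\}\times B]=\mu$ for all large $\alpha<\lambda$. In particular $\binom{\lambda}{\mu}\nrightarrow\binom{\lambda}{\mu}_2$.*
3. *There are regular $\tau_n$ increasing to $\mu$ such that $2^{<\tau_n}=\tau_n$ and GCH holds at $\tau_n^{+\ell}$ for $\ell\le3$. For $\ell=0,\dots,4$, the true cofinalities of $\prod_n\tau_n^{+\ell}$ modulo finite sets are $\lambda,\upsilon,\upsilon,\lambda,\upsilon$.*

Take $\upsilon\ne\lambda$. The sequences $\mu_n=\tau_n$, $\mu_n=\tau_n^+$ and $\mu_n=\tau_n^{++}$ all satisfy $(*)$, and $(\Upsilon_0,\Upsilon_1,\Upsilon_2)$ equals respectively
$$(\lambda,\upsilon,\upsilon),\qquad(\upsilon,\upsilon,\lambda),\qquad(\upsilon,\lambda,\upsilon).$$
So **no two of the three Garti–Shelah inequalities suffice**, even for $\mu=\aleph_\omega$ and $\lambda=\aleph_{\omega+1}$. The same model shows that the theorem of [GV] cannot be extended to order type $\mu^+$.

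With $\lambda=\Theta$, clause 2 makes the reaping number $\mathfrak r_\mu$ equal to $2^\mu$, which can exceed $\mu^+$. Gitik and Wu obtained large values for ultrafilter numbers at $\aleph_\omega$ (see [Wu]). Recall that $\mathfrak r_\mu\le\mathfrak u_\mu$.

## 2. The ZFC theorems

We use the following facts [Sh1, AM] about a nonempty set $\mathfrak b$ of regular cardinals with $|\mathfrak b|<\min\mathfrak b$. Here $J_{<\pi}[\mathfrak b]=\{\mathfrak c\subseteq\mathfrak b:\operatorname{pcf}\mathfrak c\subseteq\pi\}$.

- **(F1)** $|\operatorname{pcf}\mathfrak b|\le2^{|\mathfrak b|}$, and $\prod\mathfrak b/J_{<\pi}[\mathfrak b]$ is $\pi$-directed for every cardinal $\pi$.
- **(F2)** $\operatorname{pcf}\mathfrak b$ has a maximum $\pi$, and $\prod\mathfrak b/J_{<\pi}[\mathfrak b]$ has a scale (an increasing cofinal sequence) of length $\pi$.
- **(F3)** Each member of $\operatorname{pcf}\mathfrak b$ is $\max\operatorname{pcf}\mathfrak c$ for some $\mathfrak c\subseteq\mathfrak b$.

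In the setting of Theorem A put
$$\sigma_i=\log\nu_i,\qquad\epsilon=(2^{|\mathfrak a|+\kappa})^+<\mu,\qquad\mathfrak a'=\{\rho\in\mathfrak a:\rho>\epsilon\}.$$

Garti and Shelah descend through their three cardinals one at a time, thinning out the rows at each step. We pass through the whole interval at once, by adapting Shelah's method of counting characteristic functions (see [AM, §5]).

**Lemma 2.** *Let $|X_i|\le2^{\nu_i}$, and order $P=\prod_i[X_i]^{<\sigma_i}$ by coordinatewise inclusion. Let $\lambda>\mu$ be regular with $\lambda\notin\operatorname{pcf}\mathfrak a'$. Then every $\{x_\alpha:\alpha<\lambda\}\subseteq P$ is a union of fewer than $\lambda$ bounded subsets of $P$.*

*Proof.* Fix a large $H(\chi)$ with a well-order and with constants for $\langle\nu_i\rangle$ and $\langle X_i\rangle$. Call $N$ *good* if it is the union of a continuous chain $\langle N_\xi:\xi<\epsilon\rangle$ of elementary submodels of size $\epsilon$, with $\epsilon+1\subseteq N_0$ and $N_\xi\in N_{\xi+1}$. All elements and subsets of $\mathfrak a'$ then belong to $N_0$.

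Put $\mathrm{Ch}_N(\rho)=\sup(N\cap\rho)$ for $\rho\in\mathfrak a'$. For an ideal $J$ on a subset of $\mathfrak a'$,
$$\text{if }\mathrm{Ch}_{N_\xi}\le_Jh\text{ for all }\xi<\epsilon,\text{ then }\mathrm{Ch}_N\le_Jh.\tag{1}$$
Indeed, the exceptional sets increase with $\xi$, so they are eventually constant.

*Step 1. For nonempty $\mathfrak b\subseteq\mathfrak a'$, there are at most $\pi=\max\operatorname{pcf}\mathfrak b$ functions $\mathrm{Ch}_N\restriction\mathfrak b$ with $N$ good.*

We use induction on $\pi$. Let $J=J_{<\pi}[\mathfrak b]$, and let $\langle f_\beta:\beta<\pi\rangle$ be the least scale as in (F2). It belongs to every good model.

Suppose $N,N'$ are good and $\sup(N\cap\pi)=\sup(N'\cap\pi)$. For each $\xi$ there are $\beta\in N\cap\pi$ and then $\beta'\in N'\cap\pi$ such that, on $\mathfrak b$,
$$\mathrm{Ch}_{N_\xi}\le_Jf_\beta\le_Jf_{\beta'}\le\mathrm{Ch}_{N'}.$$
By (1) and symmetry, $\mathrm{Ch}_N=_J\mathrm{Ch}_{N'}$ on $\mathfrak b$. So there are at most $\pi$ classes modulo $J$. Within a class, a function is determined by the set $\mathfrak c\in J$ on which it differs from a fixed representative, together with its restriction to $\mathfrak c$. By the induction hypothesis the total is at most $\pi\cdot2^{|\mathfrak b|}\cdot\pi=\pi$.

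*Step 2. There are good models $N^\alpha\ni x_\alpha$ with fewer than $\lambda$ distinct characteristic functions.*

Let $J=J_{<\lambda}[\mathfrak a']=J_{<\lambda^+}[\mathfrak a']$. Build all the chains simultaneously, with $x_\alpha\in N^\alpha_0$. At stage $\xi$, use (F1) to choose $g_\xi\in\prod\mathfrak a'$ bounding every $\mathrm{Ch}_{N^\alpha_\xi}$ modulo $J$, and put $g_\xi$ into every $N^\alpha_{\xi+1}$.

Let $g=\sup_\xi g_\xi$. Then $g\le\mathrm{Ch}_{N^\alpha}$ everywhere, and $\mathrm{Ch}_{N^\alpha}\le_Jg$ by (1). So $\mathrm{Ch}_{N^\alpha}$ agrees with $g$ outside a member of $J$. By Step 1 there are at most $\epsilon+\sup(\lambda\cap\operatorname{pcf}\mathfrak a')$ possibilities. This is less than $\lambda$, since $|\operatorname{pcf}\mathfrak a'|<\epsilon$.

*Step 3. Suppose $N,N'$ are good, $\mathrm{Ch}_N=\mathrm{Ch}_{N'}$ and $x\in P\cap N'$. Then each $x(i)$ is contained in a member of $N\cap[X_i]^{<\sigma_i}$.*

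For $\rho\in\mathfrak a'$, both $N\cap\rho$ and $N'\cap\rho$ contain a club in their common supremum, which has cofinality $\epsilon$. Hence
$$N\cap N'\cap\rho\text{ is cofinal in }N'\cap\rho.\tag{2}$$
This is trivial for $\rho\le\epsilon$. By using the least increasing cofinal map $\operatorname{cf}\rho\to\rho$, we get (2) for every cardinal $\rho\in N\cap N'\cap[\sigma_i,2^{\nu_i}]$.

By (2) choose $\beta\in N\cap N'\cap\sigma_i$ with $|x(i)|\le\beta$. Choose $S\in N\cap N'$ of least cardinality $\rho$ such that $x(i)\in S\subseteq[X_i]^{\le|\beta|}$. Then $\rho\le2^{\nu_i}$.

Suppose $\rho\ge\sigma_i$, and let $e:\rho\to S$ be the least bijection. By (2) there is $\zeta\in N\cap N'\cap\rho$ above $e^{-1}(x(i))$. Then $e[\zeta]$ contradicts the minimality of $S$. So $\rho<\sigma_i$, and $\bigcup S$ is as required.

Finally, choose one good $N$ for each characteristic function occurring in Step 2. Each such $N$ has only $\epsilon^\kappa<\mu$ sequences of length $\kappa$. By Step 3, every $x_\alpha$ is bounded by one of these sequences that lies in $P$. ∎

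**Proof of Theorem A.** Since $\mu$ is a strong limit, the $\sigma_i$ tend to $\mu$. Discard an initial segment so that $\theta+\aleph_0<\sigma_i$ for all $i$. Let $X_i={}^{\nu_i}\theta$ and $x_\alpha(i)=\{c(\alpha,\cdot)\restriction\nu_i\}$.

We first find $A'\in[\lambda]^\lambda$ and $y\in P$ bounding $\{x_\alpha:\alpha\in A'\}$. For regular $\lambda$, Lemma 2 gives this with $A'$ stationary.

For singular $\lambda$, the set $\lambda\cap\operatorname{pcf}\mathfrak a'$ is bounded in $\lambda$. Choose regular cardinals $\lambda_\xi>\mu$ $(\xi<\operatorname{cf}\lambda)$ outside it, increasing to $\lambda$. By Lemma 2, some $y_\xi\in P$ bounds $x_\alpha$ for $\lambda_\xi$ many $\alpha$. By Lemma 2 for $\operatorname{cf}\lambda$, one $y$ bounds cofinally many of the $y_\xi$. This $y$ works.

Call two ordinals below $\nu_i$ equivalent if every function in $y(i)$ takes the same value on both. There are at most $2^{\theta+|y(i)|+\aleph_0}<\nu_i$ classes. So we can choose classes $B_i$ of the required sizes.

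Each row $\alpha\in A'$ is constant on each $B_i$, and there are only $\theta^\kappa<\mu$ possible sequences of constants. Shrink $A'$ to a set $A$ of size $\lambda$, stationary in the regular case, on which this sequence is fixed.

If $\theta<\kappa$, one colour occurs for unboundedly many successor $i$. The union of those $B_i$ has size $\mu$. ∎

**Proof of Corollary 1.** For $n>k$ we have $\mathfrak w(\aleph_n)\subseteq\{\aleph_{n+\ell}:|\ell|\le k\}$. Let $\Lambda$ be a set of $2k+2$ regular cardinals above $\aleph_\omega$. Start with $u=\{n:n>k\}$ and treat $\ell=-k,\dots,k$ in turn.

If $\operatorname{pcf}\{\aleph_{n+\ell}:n\in u\}$ meets $\Lambda$, let $\pi$ be the least common element. By (F3), shrink $u$ so that $\pi$ is the maximum of this pcf. The new $u$ is infinite because $\pi>\aleph_\omega$.

At the end, each $\ell$ accounts for at most one member of $\Lambda$. So Theorem A, for $\langle\aleph_n:n\in u\rangle$, applies to some member of $\Lambda$. ∎

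**Proof of Theorem B.** For (1)⇒(2), apply Theorem A with $\nu_i=\mu_i^+$. The members of $\operatorname{pcf}\mathfrak a$ above $\mu$ are exactly the $\Upsilon_\ell$.

Conversely, suppose $\lambda=\Upsilon_\ell$, with scale $\langle f_\alpha:\alpha<\lambda\rangle$. Put $I_i=[\mu_i,\mu_i^+)$. Choose $e_i:\mu_i^{+\ell}\times I_i\to2$ with no monochromatic rectangle whose sides both have full size. For $\ell=0,2$ this exists by [EHR], since $2^{\mu_i}=\mu_i^+$. For $\ell=1$, colour a pair by the order of its coordinates.

Put $c(\alpha,x)=e_i(f_\alpha(i),x)$ for $x\in I_i$, and $c(\alpha,x)=0$ elsewhere. If $|A|=\lambda$, then $\{f_\alpha:\alpha\in A\}$ is cofinal. So $\{f_\alpha(i):\alpha\in A\}$ is unbounded in $\mu_i^{+\ell}$ for all large $i$. Hence $c$ refutes (2). ∎

## 3. A normal measure

The rest of the paper proves Theorem C. Put $\tau=\Theta^+$. We first construct a normal measure on $\mu$ with a strong interpolation property. In the associated Prikry extension, any $\Theta$ sets of size $\mu$ will be mapped onto $\mu$ by one function. The final model is an intermediate extension.

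Let $W$ be the extension by Laver's preparation [L]. In $W$, GCH holds from $\mu$ on, and $\mu$ stays supercompact after any $\mu$-directed closed forcing. Define two posets in $W$, ordered by extension:

- $\mathbb Q$ consists of the partial functions $\tau^{+3}\times\tau^{++}\to\tau^+$ of size at most $\tau^+$;
- $\mathbb A$ consists of the partial functions $\tau\times\mu\to\mu$ of size less than $\mu$.

First coordinates are *rows* and second coordinates are *columns*. The poset $\mathbb Q$ is $\tau^{++}$-closed and $\tau^{+3}$-cc, and $\mathbb A$ is $\mu^+$-cc.

Let $G\times g$ be generic for $\mathbb Q\times\mathbb A$, and put $W_0=W[G]$ and $W_1=W_0[g]$. Cofinalities are preserved, and $W_0$ satisfies GCH from $\mu$ on. In $W_1$, the cardinal $\mu$ is supercompact, $2^\mu=2^{<\tau}=\tau$, and GCH holds from $\tau$ on.

Say that $Z\prec H(\chi)$ *reduces $\nu$ to $\nu'$* if for every $Y\subseteq Z\cap\nu$ of size at most $\Theta$, some function $\nu\to\nu'$ in $Z$ is injective on $Y$. Reductions compose.

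**Lemma 3.** *In $W_1$, for large regular $\chi$ and $x\in H(\chi)$, there is $Z\prec H(\chi)$ of size $\tau$, closed under $\mu$-sequences, with $x\in Z$ and $\tau+1\subseteq Z$, such that:*

1. *the cofinalities of $\sup(Z\cap\tau^{+\ell})$ for $\ell=1,\dots,5$ are $\upsilon,\upsilon,\tau,\upsilon,\tau$;*
2. *$Z$ reduces $\tau^{+5}$ to $\tau$.*

*Proof.* We argue by density. Work in $W$, with $p\in\mathbb Q$ and a name $\dot x$. Expand $H(\chi)$ by a well-order and constants for $p,\dot x,\mu,\tau,\upsilon$.

*The model.* A *$(\nu,\zeta)$-chain* is a sequence $\langle N_\xi:\xi<\zeta\rangle$ of elementary submodels of size $\nu$, closed under $\mu$-sequences, with $\nu+1\subseteq N_\xi$ and $\langle N_{\xi'}:\xi'<\xi\rangle\in N_\xi$. Choose successively chains $\vec N^4,\vec N^3,\vec N^2,\vec N^0$ of types
$$(\tau^{+4},\tau),\qquad(\tau^{+3},\upsilon),\qquad(\tau^{++},\tau),\qquad(\tau,\upsilon),$$
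each belonging to the first model of every later chain.

Let $Z_0$ be the intersection of the four unions. It is elementary, has size $\tau$, includes $\tau+1$, and is closed under $\mu$-sequences. For $\ell=3,4,5$, the increasing ordinals $N^{\ell-1}_\xi\cap\tau^{+\ell}$ belong to $Z_0$ and are cofinal in $Z_0\cap\tau^{+\ell}$. For $\ell=1,2$, the same holds for the ordinals $\sup(N^0_i\cap\tau^{+\ell})$. So $Z_0$ satisfies clause 1.

*A master condition.* For $\xi<\tau$, let $\eta_\xi=N^2_\xi\cap\tau^{+3}$, and let $\mathbb Q_\xi$ be the part of $\mathbb Q$ on the rows below $\eta_\xi$. Note that $p\in\mathbb Q_0$. Partition $\tau^+$ into sets $T_{i,\xi}$ $(i<\upsilon,\ \xi<\tau)$ of size $\tau^+$.

We extend $p$ by recursion on the pairs $(i,\xi)$ in lexicographic order. At the same time we define consecutive intervals $I_{i,\xi}\subseteq\tau^{++}$. All choices, including the partition, are the least in the well-order. The construction is in the style of Mostowski's non-amalgamable Cohen generics.

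At step $(i,\xi)$, let $q$ be the condition built so far and let $\gamma$ be the union of the earlier intervals. Inductively, $q$ has no entry in a row $\eta_\zeta$ at a column $\ge\gamma$.

- Extend the $\mathbb Q_\xi$-part of $q$ to some $r_{i,\xi}\in\mathbb Q_\xi$ lying in every dense open subset of $\mathbb Q_\xi$ that belongs to $N^0_i$.
- Choose $\gamma'\in(\gamma,\tau^{++})$ above all columns of $r_{i,\xi}$, and put $I_{i,\xi}=[\gamma,\gamma')$.
- Extend $q\cup r_{i,\xi}$ by writing an injection $I_{i,\xi}\to T_{i,\xi}$ in every row $\eta_\zeta$ with $\zeta\ge\xi$. These places are still empty.

Let $p^*\in\mathbb Q$ be the union. The recursion through the steps $(i,\cdot)$ is definable from $\vec N^2$ and $\langle N^0_{i'}:i'\le i\rangle$, so $r_{i,\xi}\in N^0_{i+1}$. By density, $r_{i,0}$ mentions every column in $N^0_i$. So the intervals cover $Z_0\cap\tau^{++}$.

Let $A\in Z_0$ be a maximal antichain of $\mathbb Q$. Since $|A|\le\tau^{++}$, its rows are bounded by a member of $Z_0\cap\tau^{+3}$. Thus $A\subseteq\mathbb Q_\xi$ and $A\in N^0_i$ for some $\xi$ and $i$. Then $r_{i,\xi}$ extends a unique $a\in A$, and $a\in N^0_{i+1}$. The other three unions include $A$, so $a\in Z_0$. Hence $p^*$ is $Z_0$-generic.

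By density we may assume $p^*\in G$. Put $Z=Z_0[G][g]\prec H(\chi)^{W_1}$. It has the same ordinals as $Z_0$, because $p^*$ is $Z_0$-generic and $\mathbb A\subseteq Z_0$. It is closed under $\mu$-sequences, by the closure of $\mathbb Q$ and the chain condition of $\mathbb A$. So clause 1 holds.

*The reductions.* There are three kinds.

First, $Z$ reduces $\tau^{++}$ to $\tau^+$. A set $Y\subseteq Z\cap\tau^{++}$ of size at most $\Theta$ lies in $\bigcup\{I_{i,\xi}:i<\upsilon,\ \xi\le\zeta\}$ for some $\zeta<\tau$. Row $\eta_\zeta$ of $G$ belongs to $Z$ and is injective on that union.

Second, $Z$ reduces $\nu^+$ to $\nu$ for $\nu\in\{\tau^{++},\tau^{+4}\}$. By clause 1, $Y$ is bounded by some $\beta\in Z\cap\nu^+$, and $Z$ contains an injection $\beta\to\nu$.

Third, $Z$ reduces $\nu^+$ to $\nu$ for $\nu\in\{\tau,\tau^{+3}\}$, by the argument of Engelking and Karłowicz [EK]. Identify $\nu^+$ with $\mathcal P(\nu)$ by a bijection in $Z$. The first differences between members of $Y$ lie in $Z\cap\nu$, whose supremum has cofinality $\tau$. So they lie below some $\beta\in Z\cap\nu$. Compose $y\mapsto y\cap\beta$ with an injection $\mathcal P(\beta)\to\nu$ in $Z$.

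Composing the five reductions gives clause 2. ∎

**Proposition 4.** *In $W_1$ there is a normal measure $U$ on $\mu$, with ultrapower $j_U:W_1\to M_U$, such that:*

- **(U1)** *$\operatorname{cf}j_U(\mu)>\Theta$.*
- **(U2)** *Every function of size at most $\Theta$ from a subset of $j_U(V_\mu)$ into $\mu$ is contained in a function in $M_U$.*
- **(U3)** *In $M_U$, $2^\mu=2^{<\tau}=\tau$ and GCH holds at $\tau^{+\ell}$ for $\ell\le3$. In $W_1$, the cofinalities of $(\tau^{+\ell})^{M_U}$ for $\ell=0,\dots,4$ are $\tau,\upsilon,\upsilon,\tau,\upsilon$.*
- **(U4)** *There is an $M_U$-generic filter $K\subseteq\operatorname{Col}(\tau^{+5},<j_U(\mu))^{M_U}$.*

*Proof.* Let $j:W_1\to M$ be the ultrapower by a normal fine measure on $\mathcal P_\mu(\tau^{+4})$, and put $R=j(V_\mu)$. Then $|R|=\tau^{+5}$, and $R$ is closed under $\tau^{+4}$-sequences.

The poset $\operatorname{Col}(\tau^{+5},<j(\mu))^M$ is $\tau^{+5}$-closed, and its maximal antichains in $M$ all belong to $R$. Meeting them one at a time gives an $M$-generic filter $K_0\in W_1$.

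Take $Z$ from Lemma 3 containing $R$, $K_0$ and $j\restriction V_{\mu+1}$. Then $Z\cap R\prec R$. Also $H(\tau)\subseteq Z$, since $|H(\tau)|=\tau$. Let $\bar R$ be the transitive collapse of $Z\cap R$.

*It suffices to find $U$ with $j_U(V_\mu)=\bar R$.* Then (U3) follows from Lemma 3(1), and the collapse of $K_0\cap Z$ witnesses (U4).

For (U1) and (U2), let $Y\subseteq Z\cap R$ have size at most $\Theta$. Use a bijection $\tau^{+5}\to R$ in $Z$. By Lemma 3, $Z$ contains a set $S$ with $Y\subseteq S\subseteq R$ and $|S|\le\tau^{+4}$, and a function $e:S\to\tau$ that is injective on $Y$. Both belong to $R$. The set $S$ gives (U1). For $h:Y\to\mu$, the partial function $h'=h\circ(e\restriction Y)^{-1}$ lies in $H(\tau)$. So $h'\circ e\in Z\cap R$ extends $h$, which gives (U2).

*An embedding with the right target.* Let
$$X=\{j(F)(a):F\in W_1,\ \operatorname{dom}F=V_\mu,\ a\in Z\cap R\}\prec M.$$
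We have $X\cap R=Z\cap R$, because $j(F)\in Z$ for every $F:V_\mu\to V_\mu$. Also $X$ is closed under $\mu$-sequences. Indeed, $\langle j(F_\xi)(a_\xi):\xi<\mu\rangle=j(F)(\vec a)$, where $F(\vec b)=\langle F_\xi(b_\xi):\xi<\operatorname{lh}\vec b\rangle$.

Collapsing $X$ gives an embedding $\bar\jmath:W_1\to\bar M$ with $\bar\jmath(V_\mu)=\bar R$. Every element of $\bar M$ has the form $\bar\jmath(F)(a)$ with $a\in\bar R$.

Write $\bar M=\bar M_0[\bar\jmath(g)]$, where $\bar\jmath\restriction W_0:W_0\to\bar M_0$. Since $\bar\jmath(\mathbb A)$ is $\bar\jmath(\mu)$-closed in $\bar M_0$, that model contains $\bar R$ and every $\mu$-sequence of ordinals from $W_1$.

*Making it a normal ultrapower.* We use Woodin's method of altering a generic (see [C]). Regard $g$ as a function $\tau\times\mu\to\mu$, and enumerate $\bar\jmath(\mu)=\{x_\xi:\xi<\tau\}$. Obtain $g^*$ from $\bar\jmath(g)$ by setting
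$$g^*(\bar\jmath(\xi),\mu)=x_\xi\qquad(\xi<\tau).$$

To see that $g^*$ is $\bar M_0$-generic, let $A=\bar\jmath(F)(a)\in\bar M_0$ be a maximal antichain of $\bar\jmath(\mathbb A)$. We may assume that each $F(b)$ is an antichain of $\mathbb A$ of size at most $\mu$. The set $T$ of rows mentioned by these antichains has size at most $\mu$, and $A$ mentions only rows in $\bar\jmath(T)$. The alterations for $\xi\in T$ alone are effected by an automorphism in $\bar M_0$. So they yield a generic, and it agrees with $g^*$ on the rows in $\bar\jmath(T)$. Hence $g^*$ extends a member of $A$.

No column below $\mu$ was altered, so $\bar\jmath\restriction W_0$ lifts to $j^*:W_1\to\bar M_0[g^*]$ with $j^*(g)=g^*$. Let $U=\{A\subseteq\mu:\mu\in j^*(A)\}$. The construction took place in $W_1$, so $U\in W_1$.

The range of the factor map $M_U\to\bar M_0[g^*]$ contains each $x_\xi=j^*(g(\xi,\cdot))(\mu)$. It therefore includes $\bar\jmath(\mu)$, and hence includes $j^*(V_\mu)=\bar R$. Thus $j_U(V_\mu)=\bar R$. ∎

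## 4. A colouring lemma

Work in $W_1$. Identify $[\mu]^n$ with the set of increasing $n$-sequences. "For almost all $s$ extending $t$" means for all $s$ whose new entries lie in some fixed member of $U$. By normality, this agrees with iterating the quantifier "for $U$-almost all", with the last entry innermost.

An *$n$-requirement on $Y$* is a pair $(t,F)$ such that $t\in[\mu]^k$ for some $k<n$, and $F$ assigns to each $s\in[\mu]^n$ extending $t$ a set $F(s)\subseteq Y$ with $|F(s)|\le2^{|s(k)|}$. A function $D:[\mu]^n\times Y\to\mu$ *meets* $(t,F)$ if, for almost all $s$ extending $t$,
$$|F(s)|=2^{|s(k)|}\ \Longrightarrow\ s(k)\subseteq D[\{s\}\times F(s)].$$
Here $k$ may be much smaller than $n$. This is what will handle thin sets.

**Lemma 5.** *If $|Y|\le\Theta$, then any family of at most $\Theta$ many $n$-requirements on $Y$ is met by a single $D$.*

*Proof.* We use induction on $n$, for all $Y$ at once. The case $n=0$ is vacuous. Consider a family of $(n+1)$-requirements. As $\Theta<2^\mu$, we may assume $Y\subseteq\mathcal P(\mu)$.

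For each requirement $(t,F)$ and each $\rho<\mu$, choose $\gamma_{t,F}(\rho)<\mu$ such that $y\mapsto y\cap\gamma_{t,F}(\rho)$ is injective on every set $F(s^\frown\rho)$. By (U1), one $\gamma:\mu\to\mu$ dominates all the $\gamma_{t,F}$ modulo $U$. For $s\in[\mu]^n$ extending $t$ put
$$F^*(s)=\big[\rho\mapsto\{y\cap\gamma(\rho):y\in F(s^\frown\rho)\}\big]_U\in j_U(V_\mu).$$
In $M_U$ this set has cardinality $[\rho\mapsto|F(s^\frown\rho)|]_U$.

First take the requirements for which $t$ has length $k<n$. For these, $|F^*(s)|\le2^{|s(k)|}<\mu$. Let $Y^*$ be the union of all these sets $F^*(s)$, so that $|Y^*|\le\Theta$. The pairs $(t,F^*)$ are $n$-requirements on $Y^*$. By induction, some $D^*:[\mu]^n\times Y^*\to\mu$ meets them all.

Next take the requirements for which $t$ has length $n$. We need only consider those with $|F(t^\frown\rho)|=2^{|\rho|}$ for almost all $\rho$. For these, $|F^*(t)|=\tau>\Theta$. So we can choose pairwise disjoint sets $E_{t,F}\subseteq F^*(t)\setminus Y^*$ of size $\mu$. Extend $D^*$ so that it maps each $\{t\}\times E_{t,F}$ onto $\mu$.

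The extended $D^*$ has size at most $\Theta$. By (U2) it is contained in $[\rho\mapsto D_\rho]_U$ for some functions $D_\rho$, which we may take to map $V_\mu$ into $\mu$. Define
$$D(s^\frown\rho,y)=D_\rho(s,y\cap\gamma(\rho)).$$
By Łoś's theorem, for each requirement $(t,F)$ and each $s\in[\mu]^n$ extending $t$,
$$\big[\rho\mapsto D[\{s^\frown\rho\}\times F(s^\frown\rho)]\big]_U\ \supseteq\ D^*[\{s\}\times F^*(s)].\tag{3}$$

If $t$ has length $n$, the right side of (3) is $\mu=[\mathrm{id}]_U$. So the requirement is met.

Suppose $t$ has length $k<n$. Fix any of the almost all $s$ for which $D^*$ satisfies the implication for $(t,F^*)$. If $|F(s^\frown\rho)|<2^{|s(k)|}$ for almost all $\rho$, there is nothing to check. Otherwise $|F^*(s)|=2^{|s(k)|}$, so the right side of (3) includes $s(k)=j_U(s(k))$. Again the requirement is met. ∎

## 5. Proof of Theorem C

### 5.1. Prikry forcing with collapses

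Rank initial segments $V_\rho$ are computed in $W_1$. Write $\tau(\rho)=2^\rho$. Let $E$ be the set of inaccessible $\rho<\mu$ such that $\tau(\rho)$ is regular, $2^{<\tau(\rho)}=\tau(\rho)$, and GCH holds at $\tau(\rho)^{+\ell}$ for $\ell\le3$. If $\Theta<\mu^{+\omega}$, also require $\tau(\rho)<\rho^{+\omega}$. By (U3), $E\in U$.

Put $\mathbb C(\rho,\rho')=\operatorname{Col}(\tau(\rho)^{+5},<\rho')$ for $\rho\in E$, and $\mathbb C(\omega,\rho')=\operatorname{Col}(\omega_1,<\rho')$. We use the standard Prikry forcing $\mathbb P$ with interleaved collapses and guiding generic $K$, due to Magidor and Woodin (see [M, Gi]).

A *stem* of length $k$ is a sequence
$$t=(f_{-1},\rho_0,f_0,\dots,\rho_{k-1},f_{k-1}).$$
Its *points* $\rho_i$ increase and lie in $E$, and $f_i\in\mathbb C(\rho_i,\rho_{i+1})$, reading $\rho_{-1}=\omega$ and $\rho_k=\mu$.

A *condition* is a pair $(t,H)$, where $t$ is a stem and:

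- $\operatorname{dom}H\subseteq E$ belongs to $U$, and $t\in V_{\min\operatorname{dom}H}$;
- $H(\rho)\in\mathbb C(\rho,\mu)$ for each $\rho$, and $[H]_U\in K$.

An extension may strengthen the $f_i$, append pairs $(\rho,f)$ with $\rho\in\operatorname{dom}H$ and $f\le H(\rho)$, shrink $\operatorname{dom}H$, and strengthen $H$ pointwise. It is *direct* if it appends nothing.

Let $W_2$ be the extension of $W_1$ by $\mathbb P$. We use these standard facts.

- Conditions with the same stem are compatible, so $\mathbb P$ is $\mu^+$-cc.
- The generic points $\vec\rho=\langle\rho_n:n<\omega\rangle$ are cofinal in $\mu$ and eventually lie in each member of $U$.
- Every bounded subset of $\mu$ in $W_2$ is added by a finite product of the collapses $\mathbb C(\rho_{n-1},\rho_n)$.

Consequently no reals are added, and $\mu$ is a strong limit in $W_2$. Put $\tau_n=\tau(\rho_n)$. The cardinals in $[\rho_n,\rho_{n+1})$ are the $W_1$-cardinals in $[\rho_n,\tau_n^{+5}]$. Those that were regular remain so, and the cardinal arithmetic in the definition of $E$ persists. If $\Theta<\mu^{+\omega}$, then $\mu=\aleph_\omega$.

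We also need the strong Prikry property, and include its proof.

**Lemma 6.** *For every dense open $\mathcal D\subseteq\mathbb P$ and $p\in\mathbb P$, there are a direct extension $q$ of $p$ and $m<\omega$ such that every extension of $q$ with $m$ new points lies in $\mathcal D$.*

*Proof.* Let $X_0$ be the set of stems $t$ with $(t,H_t)\in\mathcal D$ for some $H_t$, and fix such an $H_t$. Put
$$X_{m+1}=\{t:\exists f\in K\ \ t^\frown(\mu,f)\in j_U(X_m)\}.$$
Each $X_m$ is closed under strengthening the collapse coordinates.

The filter $K$ is $M_U$-generic and $\mu^+$-directed, and $U$ is normal. So there is $H$, stronger than the second coordinate of $p$, such that for all $\rho\in\operatorname{dom}H$ and all stems $t\in V_\rho$:

- for all $m$ and all $f\le H(\rho)$, we have $t^\frown(\rho,f)\in X_m$ if and only if $t\in X_{m+1}$;
- if $t\in X_0$, then $\rho\in\operatorname{dom}H_t$ and $H(\rho)\le H_t(\rho)$.

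Replace the second coordinate of $p$ by $H$, and extend into $\mathcal D$, say with $m$ new points. Deleting the $m$ appended pairs leaves a stem $t'\in X_m$. Let $q$ be $(t',H)$, with $\operatorname{dom}H$ restricted to lie above $t'$. Any extension of $q$ with $m$ new points has a stem $t''\in X_0$, and it extends $(t'',H_{t''})\in\mathcal D$. ∎

**Lemma 7.** *Let $\dot n_k,\dot x_k$ $(k<\omega)$ be names forced to satisfy $k<n_k<\omega$ and $x_k\in V_{\rho_{n_k}}$. In $W_1$ one can assign to each stem $t$ an integer $n_t$, greater than its length, and a function $F_t$ on $[\mu]^{n_t}$, so that the following is forced. For all large $k$ there is a stem $t\in V_{\rho_k}$ with points $\vec\rho\restriction k$ such that*
$$n_k=n_t\qquad\text{and}\qquad x_k=F_t(\vec\rho\restriction n_t).$$

*Proof.* Let $p$ have a stem of length $k$. By Lemma 6 there are a direct extension $q=(t,H)$ and an $m$ such that appending any $m$ pairs $(\rho,H(\rho))$ decides $\dot n_k$ and $\dot x_k$. Write $n(s)$ and $x(s)$ for the values, where $s$ is the resulting sequence of points.

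For almost all $s$, the value $n(s)$ is a fixed $n$. Increase $m$ so that $k+m>n$. Since $x(s)\in V_{s(n)}$, completeness and normality show that $x(s)$ depends only on $s\restriction n$, for almost all $s$. After shrinking $\operatorname{dom}H$, the condition $q$ therefore forces $n_k=n$ and $x_k=F(\vec\rho\restriction n)$ for some $F\in W_1$.

For each stem $t$ that admits such data, fix one choice $H_t,n_t,F_t$. For other stems choose $n_t$ and $F_t$ arbitrarily.

Suppose the conclusion is not forced. Since no reals are added, some condition forces failure at every $k$ in an infinite set $I\in W_1$. Extend it to have length $k\in I$, and take $q=(t,H)$ as above. Then $q$ is compatible with $(t,H_t)$, which forces the conclusion at $k$. This is a contradiction. ∎

**Proposition 8.** *In $W_2$:*

1. *For every $\mathcal B\subseteq[\mu]^\mu$ of size at most $\Theta$, there is $d:\mu\to\mu$ with $d[B]=\mu$ for all $B\in\mathcal B$.*
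2. *For $\ell=0,\dots,4$, the products $\prod_n\tau_n^{+\ell}$ have scales modulo finite sets of lengths $\tau,\upsilon,\upsilon,\tau,\upsilon$.*

*Proof.* (1) Let $B\in[\mu]^\mu$ and $k<\omega$. For some $n_k>k$, the set $B\cap[\rho_{n_k-1},\rho_{n_k})$ has a subset $y$ of order type $\tau_k$, since otherwise $|B|<\mu$.

The collapses from $\mathbb C(\rho_k,\rho_{k+1})$ on are $\tau_k^+$-closed. So $y$ is added by the earlier collapses, whose product has size $\rho_k$. Thus $y$ is a union of $\rho_k$ sets from $W_1$. One of them has size $\tau_k$, so there is
$$x_k\in W_1,\qquad x_k\subseteq B\cap[\rho_{n_k-1},\rho_{n_k}),\qquad|x_k|=2^{\rho_k}.$$

Fix $\Theta$ names, each forced to lie in $[\mu]^\mu$, whose values include all members of $\mathcal B$. For each name, choose names for these $n_k$ and $x_k$ and apply Lemma 7. A stem $t$ of length $k$ then gives an $n_t$-requirement on $Y=\mu$. It consists of the points of $t$ and the function $F_t$, with $F_t(s)$ replaced by $\emptyset$ unless it is a subset of $\mu$ of size $2^{|s(k)|}$.

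There are at most $\Theta$ requirements in all. By Lemma 5, choose $D_n$ in $W_1$ meeting all the $n$-requirements. Define
$$d(x)=D_n(\vec\rho\restriction n,x)\qquad\text{for }n\ge1\text{ and }\rho_{n-1}\le x<\rho_n,$$
and put $d(x)=0$ for $x<\rho_0$.

Fix one of the names, with value $B$. Let $A_t\in U$ witness that its requirement at $t$ is met. The diagonal intersection
$$\{\rho:\rho\in A_t\text{ for all stems }t\in V_\rho\}$$
contains a tail of $\vec\rho$. For large $k$, take $t\in V_{\rho_k}$ as in Lemma 7. Then $\rho_m\in A_t$ for all $m\ge k$, and so
$$\rho_k\subseteq D_{n_k}[\{\vec\rho\restriction n_k\}\times x_k]=d[x_k]\subseteq d[B].$$
Hence $d[B]=\mu$.

(2) Put $\varphi(\rho)=\tau(\rho)^{+\ell}$. In $W_1$, choose functions $b_\beta<\varphi$ representing an increasing cofinal sequence in $[\varphi]_U=(\tau^{+\ell})^{M_U}$, of the length given by (U3). The functions $n\mapsto b_\beta(\rho_n)$ increase modulo finite sets.

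To see that they are cofinal, let $h\in\prod_n\varphi(\rho_n)$. Apply Lemma 7 with $x_k=h(k)$ and $n_k=k+1$. For $\rho\in E$, let $b(\rho)$ be the strict supremum of the ordinals below $\varphi(\rho)$ of the form $F_t(s^\frown\rho)$ with $t,s\in V_\rho$. There are at most $\rho$ such ordinals, so $b(\rho)<\varphi(\rho)$. We have $h(k)<b(\rho_k)$ for all large $k$, and some $b_\beta$ dominates $b$ modulo $U$. ∎

### 5.2. The final model

We now cut the extension at a point of cofinality $\lambda$. Cutting a long forcing at a prescribed cofinality is an idea from Džamonja–Shelah [DS].

In $W_0$, fix $\mathbb A$-names for $U$ and $K$, and put $\mathbb R=\mathbb A*\dot{\mathbb P}$. This poset is $\mu^+$-cc and forces Proposition 8. Write $W_2=W_0[\Gamma]$.

Choose in $W_0$ a $(\Theta,\lambda)$-chain $\langle N_\alpha:\alpha<\lambda\rangle$ of elementary submodels of a large $H(\chi)$, as defined in the proof of Lemma 3. Let $N_0$ contain $\mathbb R$ and names for $\vec\rho$ and the five scales. Put $N=\bigcup_\alpha N_\alpha$. Then $N$ is closed under $\mu$-sequences, and $\delta=N\cap\tau$ is an ordinal of cofinality $\lambda$.

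Every maximal antichain of $\mathbb R\cap N$ has size at most $\mu$. It therefore belongs to $N$, and is maximal in $\mathbb R$ by elementarity. So $\mathbb R\cap N$ is a complete suborder of $\mathbb R$. Our final model is
$$W_3=W_0[\Gamma\cap N].$$

The nice $(\mathbb R\cap N)$-names for subsets of $\mu\times\mu$ are exactly the nice $\mathbb R$-names for such sets that belong to $N$. Hence
$$\mathcal P(\mu\times\mu)^{W_3}=\mathcal P(\mu\times\mu)\cap N[\Gamma].\tag{4}$$
Also $N[\Gamma]\prec H(\chi)^{W_2}$, and $N[\Gamma]$ has the same ordinals as $N$, by the chain condition. Cofinalities above $\mu$ are preserved in $W_2$, and hence in $W_3$. We verify the three clauses of Theorem C.

*Clause 1.* By (4), $W_3$ contains $\vec\rho$, the sequence $\langle\tau_n\rangle$, and a list of all bounded subsets of $\mu$ in $W_2$. So $W_3$ and $W_2$ have the same cardinals, cofinalities and powers below $\mu$, and $\operatorname{cf}\mu=\omega$ in $W_3$. The model $N[\Gamma]$ has size $\Theta$ and contains $\Theta$ distinct rows of $g$. So $2^\mu=\Theta$ in $W_3$.

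*Clause 2.* By Proposition 8(1) and elementarity, $N_{\alpha+1}$ contains a nice name $\dot d_\alpha$ for a function $\mu\to\mu$ that maps every member of $[\mu]^\mu\cap N_\alpha[\Gamma]$ onto $\mu$. Choose the sequence of these names in $W_0$. They are $(\mathbb R\cap N)$-names, so the colouring
$$c(\alpha,x)=d_\alpha(x)$$
belongs to $W_3$. By (4), each $B\in[\mu]^\mu\cap W_3$ lies in $N_\alpha[\Gamma]$ for all large $\alpha$. For those $\alpha$ we have $c[\{\alpha\}\times B]=\mu$.

*Clause 3.* Let $\langle h_\beta:\beta<\zeta\rangle$ be one of the five scales, where $\zeta\in\{\upsilon,\tau\}$. Its restriction to $N\cap\zeta$ belongs to $W_3$, again by choosing nice names in $N$. By (4) and elementarity, this restriction is cofinal in the product as computed in $W_3$. Now $N\cap\upsilon=\upsilon$, while $N\cap\tau=\delta$ has cofinality $\lambda$. So the true cofinalities in $W_3$ are $\lambda,\upsilon,\upsilon,\lambda,\upsilon$.

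This proves Theorem C. ∎

In this model GCH fails at the cardinals $\rho_n$. We leave open whether the negative relation at $(\aleph_{\omega+1},\aleph_\omega)$ is consistent with $\aleph_\omega$ being the first failure of GCH.
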